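\documentclass[12pt]{amsart}
\usepackage{amscd,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\kg}{\mathcal G}
\newcommand{\kh}{\mathcal H}
\newcommand{\kl}{\mathcal L}
\newcommand{\km}{\mathcal M}
\newcommand{\ko}{\mathcal O}
\newcommand{\kr}{\mathcal R}
\newcommand{\kw}{\mathcal W}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\begin{document}

\title[Moduli spaces of complexes]{A short proof of Dr\'ezet's theorem\\
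on moduli spaces of complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quotients by non-reductive groups}

Let $G=H\rtimes G_{red}$ be a complex linear algebraic group, with $H$
unipotent and $G_{red}$ reductive, acting on a variety $Y$. Fix a linearisation
of the action of $G_{red}$. Dr\'ezet and Trautmann \cite{D,DT} call a point
\emph{$G$-(semi-)stable} when its whole $H$-orbit is $G_{red}$-(semi-)stable.
The set of $G$-semi-stable points need not have a quotient, and one looks for
numerical conditions under which it has a projective one.

Such conditions are given in \cite{DT} for morphisms between decomposable
sheaves, and in Th\'eor\`eme 4.4 of \cite{D} for complexes with three terms. We
give a short proof of the latter theorem, using only King's theorem on quiver
representations \cite{K}. The more recent theory of graded unipotent groups
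\cite{BDHK,HHJ1,HHJ2} produces quotients under hypotheses of another kind, on
unipotent stabilisers, and is not used here.

\subsection{Spaces of complexes}\label{setting}

Let $\ke,\kf_1,\kf_2,\kg$ be simple coherent sheaves on a complex projective
variety $X$, with $\Hom(\kf_2,\kf_1)=0$. We assume the following.
\begin{itemize}
\item[--] With $A=\Hom(\kf_1,\kf_2)$, the evaluation $\kf_1\ot A\to\kf_2$ is
onto. Its kernel is called $\kh$.
\item[--] With $B=\Hom(\ke,\kh)$, the evaluation $\ke\ot B\to\kh$ is onto.
Moreover $\Ext^1(\ke,\kh)=0$.
\end{itemize}
The remaining hypotheses of \cite[\S4]{D}, which our proof does not need, are
\begin{equation}\label{extra}
\begin{gathered}
\Hom(\kf_1,\ke)=\Ext^1(\kf_2,\ke)=\Ext^1(\kh,\ke)=0,\\
\Ext^1(\kf_1,\kf_2)=\Ext^1(\kf_2,\kf_1)=\Ext^1(\kh,\kh)=0.
\end{gathered}
\end{equation}
Fix finite dimensional vector spaces $L,M_1,M_2,N$, and put $a=\dim A$,
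$b=\dim B$, $m_2=\dim M_2$. The complexes
\[
\ke\ot L\xrightarrow{\ f=(f_1,f_2)\ }(\kf_1\ot M_1)\oplus(\kf_2\ot M_2)
\xrightarrow{\ g=(g_1,g_2)\ }\kg\ot N
\]
form an affine variety $\kw$. The product $G$ of the automorphism groups of the
three terms acts on it. Here $H=\Hom(M_1,A\ot M_2)$ and
$G_{red}=GL(L)\times GL(M_1)\times GL(M_2)\times GL(N)$.

A \emph{subcomplex} of $(f,g)$ will mean a family of subspaces
$(L',M_1',M_2',N')$ such that $f$ maps $\ke\ot L'$ into
$(\kf_1\ot M'_1)\oplus(\kf_2\ot M'_2)$, and $g$ maps this sheaf into
$\kg\ot N'$. The zero family and the full family are called \emph{trivial}. The
\emph{weight} of a family is
\[
\lambda\dim L'+\mu_1\dim M'_1+\mu_2\dim M'_2+\nu\dim N',
\]
where the \emph{polarisation} $(\lambda,\mu_1,\mu_2,\nu)\in\mathbb Q^4$ gives
weight $0$ to the full family. As in \cite[\S4.1]{D}, we assume
$\lambda>0>\nu$.

\begin{definition}
A point $x\in\kw$ is \emph{semi-stable} (resp.\ \emph{stable}) if every
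non-trivial subcomplex of every point of $Hx$ has weight $\leq0$ (resp.\ $<0$).
These points form the sets $\kw^{ss}$ and $\kw^s$.
\end{definition}

Since $G=G_{red}H$, one may replace $Hx$ by $Gx$ in this definition.

\subsection{Moduli spaces of complexes}\label{conditions}

Let $c_1,c_2,c\geq0$ be the constants written $c_1(m_2)$, $c_2(m_2)$, $c(m_2)$
in \cite{D}. They are defined in \S\ref{constants}. We prove in
Theorem~\ref{main} that $\kw^{ss}$ has a projective good quotient by $G$ if
\begin{equation}\tag{C1}\label{C1}
\mu_2+a\nu c_1\geq0,\qquad \delta:=\mu_2-a\mu_1-b\lambda>0,
\end{equation}
and if at least one of the following two inequalities holds:
\begin{gather}
\mu_2-a\mu_1+b\nu c+b\min(\mu_1,0)\,c_2\ \geq\ 0,\tag{C2}\label{C2}\\
c_2(\mu_2+a\nu c_1)\ \geq\ (bc_2-a)\lambda.\tag{C3}\label{C3}
\end{gather}
In particular \eqref{C1} alone suffices when $bc_2\leq a$.

This contains Th\'eor\`eme 4.4 of \cite{D}, with a good quotient in place of a
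quasi-good one, once two slips in the printed statement are corrected. (We refer
to the arXiv text.)
\begin{itemize}
\item[--] Its condition 1 consists of $\delta>0$ and $\mu_2-a\nu c_1>0$. The
latter should read $\mu_2+a\nu c_1>0$, in agreement with Proposition 4.3 and
Th\'eor\`eme 5.2 of \cite{D}.
\item[--] For $\mu_1<0$ its condition 2 is equivalent to \eqref{C2}, given
$\delta>0$. For $\mu_1>0$ it is empty. The proof in \cite{D}, however, appeals
to a ``condition 3'' which is missing from the statement. For both signs of
$\mu_1$ it also uses the inequality $bc_2\leq a$, in order to apply Proposition
4.3 of that paper, whose hypothesis is \eqref{C3}.
\end{itemize}
Thus for $\mu_1<0$ we only restore the sign, and for $\mu_1>0$ we assume no more
than the original proof does. Neither correction can be dispensed with:
\S\ref{examples} gives a counterexample to the statement with either one left
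out.

\subsection{The method}

The proofs in \cite{D,DT} pass to a larger variety, on which a reductive group
acts. In \cite{D} it is reached by two successive mutations, for which an
abstract theory is developed. Two facts are then proved by separate estimates:
\begin{itemize}
\item[(A)] every semi-stable point of the larger variety comes from the original
one;
\item[(B)] the two notions of semi-stability agree.
\end{itemize}
See \cite[\S\S4.3, 4.4]{D} and \cite[\S\S7, 8]{DT}. Our main observation is that
\emph{(B) is a formal consequence of (A)}, if (A) is proved for objects of
arbitrary total weight. We enlarge the complexes in one step to an abelian
category of diagrams, where they are characterised by the injectivity of a single
linear map. Lemma~\ref{key} says that a diagram with no subdiagram of positive
weight comes from a complex. This gives (A). Applied to the quotient of a diagram
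by a subdiagram of maximal weight, it shows that this subdiagram comes from a
subcomplex. This gives (B).

Several ingredients are borrowed. Our diagrams are a variant of Dr\'ezet's twice
mutated complexes. The weights, the constants and the use of supports in
Lemma~\ref{key} come from \cite{D,DT}, and Lemma~\ref{transfer} is a form of the
elementary argument of \cite[Proposition 2.2]{D}. Taking a subobject of maximal
weight is the familiar device of Harder and Narasimhan \cite{HN}. An embedding
into a category of quiver representations is also the basis of the construction
of moduli of sheaves in \cite{AK}. No result of \cite{D} or \cite{DT} is assumed.

\section{Algebraic quotients}

\subsection{Good quotients}

Varieties are reduced and separated, but may be reducible. A surjective
$G$-invariant morphism $\pi:Y\to\km$ is a \emph{quasi-good quotient} if
$\ko_\km=(\pi_*\ko_Y)^G$ and if disjoint closed invariant subsets have disjoint
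closed images. It is a \emph{good quotient} if it is also affine, and a
\emph{geometric quotient} if in addition its fibres are orbits.

Give a rational weight to each vertex of a finite quiver. The weight $\theta(V)$
of a representation $V$ is the corresponding combination of the dimensions of its
spaces. A representation of weight $0$ is \emph{semi-stable} (resp.\
\emph{stable}) if its subrepresentations other than $0$ and itself have weight
$\leq0$ (resp.\ $<0$).

\begin{theorem}[King {\cite[\S\S3, 4]{K}}]\label{king}
Take a quiver without oriented cycles and vector spaces $(V_k)$ at its vertices,
of total weight $0$. Let $\kr$ be a closed subvariety of the space of
representations on $(V_k)$, invariant under $\Gamma=\prod GL(V_k)$. Then the
semi-stable locus $\kr^{ss}$ is open and has a good quotient
$\pi:\kr^{ss}\to\km$ by $\Gamma$, with $\km$ projective. The stable locus
$\kr^s$ is the inverse image of an open subset of $\km$, over which $\pi$ is a
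geometric quotient.
\end{theorem}

\subsection{Change of group}

\begin{lemma}\label{transfer}
Let $G$ act on $Y$ and $\Gamma$ on $R$, and let $\iota:Y\to R$ be an affine
morphism such that
\begin{itemize}
\item[(a)] $Gx=Gy$ if and only if $\Gamma\iota(x)=\Gamma\iota(y)$;
\item[(b)] $R$ is covered by open sets $U$ with morphisms $r:U\to Y$ such that
$\iota(r(z))\in\Gamma z$ for all $z\in U$.
\end{itemize}
If $\pi:R\to\km$ is a good quotient by $\Gamma$, then $\pi\iota$ is a good
quotient by $G$.
\end{lemma}

\begin{proof}
The morphism $\pi\iota$ is affine, invariant by (a), and surjective by (b). If
$F\subset Y$ is closed and invariant, then $\Gamma\iota(F)$ is closed, since it
meets each $U$ in $r^{-1}(F)$. By (a), disjoint sets $F$ give disjoint sets
$\Gamma\iota(F)$. So their images in $\km$ are closed and disjoint.

Let $O\subset\km$ be open and $\phi$ an invariant regular function on
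$(\pi\iota)^{-1}(O)$. There is a unique $\Gamma$-invariant function $\psi$ on
$\pi^{-1}(O)$ with $\psi\iota=\phi$. It equals $\phi r$ on $U\cap\pi^{-1}(O)$.
Hence it is regular, and descends to $O$.
\end{proof}

\section{Diagrams}

\subsection{Definition}

Put $Z=\Hom(\ke,\kf_1)$ and $T_k=\Hom(\kf_k,\kg)$. The hypotheses of
\S\ref{setting} give exact sequences
\begin{gather}
\ke\ot B\lra\kf_1\ot A\lra\kf_2\lra0,\label{pres}\\
0\lra B\lra Z\ot A\lra\Hom(\ke,\kf_2)\lra0.\label{lift}
\end{gather}

\begin{definition}
A \emph{diagram} $V$ consists of finite dimensional vector spaces $(M,Q,P,N)$,
linear maps $i:B\ot M\to Q$ and $j:A\ot M\to P$, and morphisms $u,v,w$ such that
$vu=0$ and
\[
\begin{CD}
\ke\ot B\ot M @>>> \kf_1\ot A\ot M @>>> \kf_2\ot M\\
@V{1\ot i}VV @V{1\ot j}VV @VV{w}V\\
\ke\ot Q @>{u}>> \kf_1\ot P @>{v}>> \kg\ot N
\end{CD}
\]
commutes, the first row being induced by \eqref{pres}. It is \emph{regular} if
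$j$ is injective. Its \emph{weight} is
\[
\theta(V)=\delta\dim M+\lambda\dim Q+\mu_1\dim P+\nu\dim N .
\]
\end{definition}

We also regard $u,v,w$ as linear maps $Z^*\ot Q\to P$, $T_1^*\ot P\to N$,
$T_2^*\ot M\to N$. Diagrams are then the representations of a quiver with
relations, with four vertices and no oriented cycle. So we may speak of
subdiagrams and quotient diagrams, and $\theta$ is additive in exact sequences.

The composition $T_2\ot A\to T_1$ and the inclusion $B\subset Z\ot A$ define
linear maps
\[
\tau:T_1^*\ot A\lra T_2^*,\qquad \tau':Z^*\ot B\lra A .
\]
We keep the same names after tensoring with $M$. The two squares of a diagram say
that $u(1\ot i)=j\tau'$ and $v(1\ot j)=w\tau$. Therefore
\begin{equation}\label{kernels}
\tau'(Z^*\ot\ker i)\subset\ker j,\qquad
\tau(T_1^*\ot\ker j)\subset\ker w\subset T_2^*\ot M .
\end{equation}
The \emph{support} of a subspace $K\subset U\ot M$ is the smallest $M'\subset M$
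with $K\subset U\ot M'$. It is \emph{full} if $M'=M$. Since $B\subset Z\ot A$,
the spaces $\ker i$ and $\tau'(Z^*\ot\ker i)$ have the same support. So
\begin{equation}\label{supports}
\text{the support of $\ker i$ is contained in that of $\ker j$.}
\end{equation}
In particular, $i$ is injective in a regular diagram.

\subsection{Complexes and regular diagrams}\label{dictionary}

For a family of vector spaces $\Phi=(L',M_1',M_2',N')$ put
\[
D(\Phi)=\bigl(M_2',\ L'\oplus(B\ot M_2'),\ M'_1\oplus(A\ot M_2'),\ N'\bigr).
\]
By the definition of $\delta$, the families $\Phi$ and $D(\Phi)$ have the same
weight. Let $\kr$ be the affine variety of diagrams on the spaces
$D(L,M_1,M_2,N)=(M_2,Q,P,N)$, and $\Gamma$ the product of the four general linear
groups. Let $\kr^0\subset\kr$ be the open set of regular diagrams.

Let $S\subset\kr^0$ be the set of diagrams in which $i$ and $j$ are the standard
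inclusions. For these, commutativity merely prescribes $u$ on $\ke\ot B\ot M_2$,
and prescribes $v$ on $\kf_1\ot A\ot M_2$ in terms of $w$. What remains of
$u,v,w$ is a pair
\[
(f_1,\tilde f_2):\ke\ot L\lra(\kf_1\ot M_1)\oplus(\kf_1\ot A\ot M_2),
\]
a morphism $g_1:\kf_1\ot M_1\to\kg\ot N$, and $g_2=w$. If $f_2$ is the composite
of $\tilde f_2$ with the evaluation, the equation $vu=0$ becomes
$g_1f_1+g_2f_2=0$. This defines a morphism $\rho:S\to\kw$. We fix a linear
splitting of \eqref{lift}. Using it to lift $f_2$, we obtain a section
$\iota:\kw\to S$ of $\rho$.

\begin{lemma}\label{orbits}
The morphism $\iota:\kw\to\kr^0$ has properties \textup{(a)} and \textup{(b)} of
Lemma~\ref{transfer}.
\end{lemma}

\begin{proof}
An element of $\Gamma$ takes a point of $S$ into $S$ exactly when it fixes the
standard inclusions. Such elements form the subgroup $\Gamma_0$ of all
\[
\left(\gamma_2,\
\begin{pmatrix}\gamma_L&0\\ k&1\ot\gamma_2\end{pmatrix},\
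\begin{pmatrix}\gamma_1&0\\ h&1\ot\gamma_2\end{pmatrix},\ \gamma_N\right),
\qquad k\in\Hom(L,B\ot M_2),\quad h\in H.
\]
Forgetting $k$ is a surjective homomorphism $\Gamma_0\to G$, for which $\rho$ is
equivariant. Its kernel acts by $\tilde f_2\mapsto\tilde f_2-k$, hence
transitively on the fibres of $\rho$, by \eqref{lift}. This proves (a).

Given a point of $\kr^0$, choose linear maps $e:L\to Q$ and $e':M_1\to P$ such
that $(e,i)\in GL(Q)$ and $(e',j)\in GL(P)$ at that point. For $z$ in an open
neighbourhood, $\gamma_z=(1,(e,i_z),(e',j_z),1)$ belongs to $\Gamma$, and
$\gamma_z^{-1}z\in S$. Then $r(z)=\rho(\gamma_z^{-1}z)$ satisfies (b).
\end{proof}

\begin{lemma}\label{subobjects}
Let $x\in\kw$.

\textup{1 -} If $\Phi$ is a subcomplex of $x$, then $D(\Phi)$ is a subdiagram of
$\iota(x)$.

\textup{2 -} If $V'$ is a subdiagram of $\iota(x)$ and $\iota(x)/V'$ is regular,
then $\gamma V'=D(\Phi)$ for some $\gamma\in\Gamma_0$ and some subcomplex $\Phi$
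of a point of $Gx$.
\end{lemma}

\begin{proof}
For 1, the only thing to note is that $\tilde f_2$ maps $\ke\ot L'$ into
$\kf_1\ot A\ot M_2'$. This holds because the lifting is the identity on the
factor $M_2$.

For 2, write $V'=(M_2',Q',P',N')$. The injectivity of $i$ and $j$ in the quotient
means that
\[
Q'\cap(B\ot M_2)=B\ot M_2',\qquad P'\cap(A\ot M_2)=A\ot M_2'.
\]
So a complement of $A\ot M_2'$ in $P'$ is the graph of a linear map from a
subspace $M_1'\subset M_1$ to $A\ot M_2$. Extend this map to $M_1$ and call it
$-h$. Define $L'$ and $-k$ from $Q'$ in the same way. The element
$\gamma\in\Gamma_0$ with entries $k,h$ and identities on the diagonal takes $V'$
to $D(\Phi)$, where $\Phi=(L',M_1',M_2',N')$. As $D(\Phi)$ is a subdiagram of
$\gamma\iota(x)\in S$, the family $\Phi$ is a subcomplex of
$\rho(\gamma\iota(x))\in Gx$.
\end{proof}

\section{Moduli spaces of complexes}

\subsection{Definition of the constants}\label{constants}

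For a surjective linear map $t:Y\ot U\to W$, put
\[
c(t)=\sup_K\frac{\codim t(Y\ot K)}{\codim K},
\]
where $K$ runs through the proper subspaces of $U\ot\C^{m_2}$ with full support,
and the numerator is a codimension in $W\ot\C^{m_2}$. If there is no such $K$,
put $c(t)=0$. For $\dim M\leq m_2$ and any $K\subset U\ot M$ with full support we
have
\begin{equation}\label{bound}
\codim t(Y\ot K)\leq c(t)\codim K .
\end{equation}
Indeed, since $t$ is onto, both sides vanish if $K=U\ot M$, and neither changes
when $K$ is replaced by $K\oplus(U\ot\C^{m_2-\dim M})$. The constants of \cite{D}
are
\[
c_1=c(\tau),\qquad c_2=c(\tau'),\qquad c=c(\tau''),
\]
where $\tau''=\tau(1\ot\tau'):(T_1^*\ot Z^*)\ot B\to T_2^*$.

These three maps are onto. The transpose $T_2\to\Hom(\kf_1\ot A,\kg)$ of $\tau$
is injective by \eqref{pres}. A linear form on $A$ which kills the image of
$\tau'$ is a morphism $\kf_1\ot A\to\kf_1$ which factors through $\kf_2$, again
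by \eqref{pres}. It is zero because $\Hom(\kf_2,\kf_1)=0$.

\subsection{Non-regular diagrams}

In the rest of this section we assume \eqref{C1}, and one of \eqref{C2},
\eqref{C3}. The next lemma contains all the estimates of the proof. No condition
is placed on $\theta(V)$.

\begin{lemma}\label{key}
A non-regular diagram $V=(M,Q,P,N)$ with $\dim M\leq m_2$ has a subdiagram of
positive weight.
\end{lemma}

\begin{proof}
Let $M'\neq0$ be the support of $\ker i$ if $\ker i\neq0$, and that of $\ker j$
otherwise. Replace $V$ by its subdiagram
\[
\bigl(M',\ i(B\ot M'),\ j(A\ot M'),\ w(T_2^*\ot M')\bigr).
\]
Now the linear maps $i,j,w$ are onto, and $\ker i$ is zero or has full support.
In both cases $\ker j$ has full support, by the choice of $M'$ or by
\eqref{supports}. We show that $\theta(V)>0$.

Let $m,q,p,n$ be the four dimensions. We have $p<am$, and $n\leq c_1p$ by
\eqref{kernels} and \eqref{bound}. Since $\delta>0>\nu$,
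\begin{equation}\label{estimate}
a\,\theta(V)>\delta p+a\lambda q+a\mu_1p+a\nu c_1p
=(\mu_2+a\nu c_1)\,p+\lambda\,(aq-bp).
\end{equation}
If $\ker i=0$, then $aq=abm\geq bp$, and \eqref{C1} gives the result. Otherwise
$q<bm$, and \eqref{kernels} and \eqref{bound} give $p\leq c_2q$ and $n\leq cq$.
Thus either $p=0$, or $c_2>0$ and $q\geq p/c_2$. So if \eqref{C3} holds, the
right side of \eqref{estimate} is $\geq0$. If \eqref{C2} holds, we have instead
\[
b\,\theta(V)>\bigl(\delta+b\lambda+b\min(\mu_1,0)\,c_2+b\nu c\bigr)\,q\geq0 .
\qedhere
\]
\end{proof}

\subsection{Equivalence of the (semi-)stabilities}

\begin{proposition}\label{equivalence}
A complex $x\in\kw$ is semi-stable (resp.\ stable) if and only if the diagram
$\iota(x)$ is.
\end{proposition}

\begin{proof}
If $\iota(x)$ is (semi-)stable, so is $\iota(y)$ for all $y\in Gx$, by
Lemma~\ref{orbits}. Then $x$ is (semi-)stable by part 1 of
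Lemma~\ref{subobjects}.

Suppose that $\iota(x)$ is not semi-stable (resp.\ not stable). The maximum of
$\theta$ on its subdiagrams is then $>0$ (resp.\ $\geq0$), and is attained at a
non-trivial subdiagram $V'$. By maximality, $\iota(x)/V'$ has no subdiagram of
positive weight. So it is regular, by Lemma~\ref{key}. By part 2 of
Lemma~\ref{subobjects}, some point of $Gx$ has a non-trivial subcomplex of weight
$\theta(V')$. Hence $x$ is not semi-stable (resp.\ not stable).
\end{proof}

\subsection{Existence and projectivity of the quotient}

\begin{theorem}\label{main}
In the setting of \S\ref{setting}, suppose that the polarisation satisfies
\eqref{C1} and at least one of \eqref{C2}, \eqref{C3}. Then $\kw^{ss}$ is open in
$\kw$ and has a good quotient $\kw^{ss}/\!/G$, which is a projective variety. An
open subset of this variety is a geometric quotient of $\kw^s$.
\end{theorem}

\begin{proof}
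Let $\pi:\kr^{ss}\to\km$ be the projective good quotient given by
Theorem~\ref{king}. We have $\kr^{ss}\subset\kr^0$ by Lemma~\ref{key}, and
$\kw^{ss}=\iota^{-1}(\kr^{ss})$ by Proposition~\ref{equivalence}. So $\kw^{ss}$
is open, and $\iota:\kw^{ss}\to\kr^{ss}$ is an affine morphism, because $\kw$ and
$\kr$ are affine varieties. It satisfies (a) and (b) by Lemma~\ref{orbits}. By
Lemma~\ref{transfer}, $\pi\iota:\kw^{ss}\to\km$ is a good quotient. Finally
$\kw^s=\iota^{-1}(\kr^s)$ is the inverse image of the open set $\pi(\kr^s)$, over
which the fibres of $\pi\iota$ are orbits, by (a).
\end{proof}

\section{Examples}\label{examples}

The proof is complete. The purpose of this section is to show that the two
corrections made in \S\ref{conditions} are necessary. Both examples satisfy all
the hypotheses of \cite[Th\'eor\`eme 4.4]{D} as printed, including \eqref{extra}
and the standing inequalities $\mu_k\dim M_k+\nu\dim N<0$, $k=1,2$, of
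\cite[\S4.1]{D}.

In each of them we construct two morphisms $t\mapsto x_{t,\epsilon}$ from $\C$ to
$\kw^{ss}$, for $\epsilon=0,1$, with the following properties:
\begin{itemize}
\item[--] $Gx_{t,0}=Gx_{t,1}$ for $t\neq0$;
\item[--] $x_{0,0}$ and $x_{0,1}$ lie in disjoint closed invariant subsets of
$\kw^{ss}$.
\end{itemize}
By the first property, every invariant morphism to a variety identifies $x_{0,0}$
and $x_{0,1}$. By the second, $\kw^{ss}$ therefore has no quasi-good quotient.

\subsection{The sign in the first condition}

On $\PP_2$, with coordinates $x,y,z$, consider the complexes
\[
\ko(-2)\lra\ko(-1)\oplus(\ko\ot\C^2)\lra\ko(2),
\]
with the polarisation $(1,1,7,-16)$. Here $\kh=\Omega^1$ and $a=b=3$, and the
hypotheses on the sheaves follow from the Euler sequence. We have $\mu_1>0$,
$\delta=1$ and $\mu_2-a\nu c_1>0$.

We also have $bc_2\leq a$. Indeed, for $K\subset B\ot\C^2$ put
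$d(K)=\dim K-\dim\tau'(Z^*\ot K)$. Since $d(K+K')+d(K\cap K')\geq d(K)+d(K')$,
there is a largest subspace at which $d$ is maximal. It is invariant under
$SL_3\times GL_2$, so it is $0$ or $B\ot\C^2$. Hence $d\leq0$, and $c_2\leq1$.

Let $q_1=x^2$, $q_2=xy+ty^2$, and define $x_{t,\epsilon}$ by
\[
f=(0;\ q_2,-q_1),\qquad g=(z^3+\epsilon y^3;\ q_1,q_2).
\]
The quadrics are independent, $g_1$ is not in the ideal they generate, and
$f\neq0$. So every non-zero subcomplex of a point of $Hx_{t,\epsilon}$ has
$N'=N$, and $x_{t,\epsilon}$ is stable. The group $H$ fixes $f$, and
$t^2y^3=yq_1+(ty-x)q_2$. Hence $x_{t,1}\in Hx_{t,0}$ for $t\neq0$.

Let $I$ be the ideal $(x^2,xy)$. Define closed invariant sets
$F_\epsilon\subset\kw^{ss}$ by requiring the entries of $g_2$ to lie in $I$, and
$g_1$ to lie in $I+\C(z^3+\epsilon y^3)$. Then $x_{0,\epsilon}\in F_\epsilon$. At
a point of $F_0\cap F_1$ we would have $g_1\in I$. The entries of $g_2$ are
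independent by semi-stability, so they generate $I$, and we could make $g_1=0$ by
the action of $H$. This gives a subcomplex $(0,M_1,0,0)$ of weight $1$, which is
impossible. So $F_0\cap F_1=\emptyset$.

\subsection{The additional condition when $\mu_1>0$}

\subsubsection{The sheaves}
Take two lines in $\PP_2$ and blow up four points on each, away from their
intersection. Let $X$ be the resulting surface, $C_1,C_2$ the strict transforms
of the lines, and $C=C_1\cup C_2$. Line bundles on $C$ are determined by their
two degrees, and $\ko_C(C)=\ko_C(-2,-2)$. Let $D_k$ be an exceptional curve
meeting $C_k$, and put
\[
\ke=\ko_X(-4D_1-D_2),\quad \kf_1=\ko_C,\quad \kf_2=\ko_C(0,1),\quad
\kg=\ko_C(1,3).
\]
Then $a=2$ and $\kh=\ko_C(0,-1)$. The sheaf $\ke^*\ot\kh=\ko_C(4,0)$ is globally
generated and has no $H^1$, and $b=5$. For line bundles $\kl,\kl'$ on $C$ we have
$\Hom(\kl,\ke)=0$, $\Ext^1(\kl,\ke)=H^0(C,\kl^{-1}\ot\ke(C))$, and an exact
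sequence
\[
H^1(C,\kl^{-1}\ot\kl')\lra\Ext^1(\kl,\kl')\lra H^0(C,\kl^{-1}\ot\kl'(C)).
\]
These give \eqref{extra}, since $H^1(\ko_C(0,e))=0$ for $e\geq-1$.

Let $s,s'$ be a basis of $A$, with $s$ vanishing on $C_1$. Let $z_0,\dots,z_3$ be
a basis of $T_2=H^0(\ko_C(1,2))$, with $z_0$ vanishing on $C_2$. The restrictions
of $z_1,z_2,z_3$ to $C_2$ are then independent. Take for
$L\subset Z=H^0(\ko_C(4,1))$ the $4$-dimensional space of sections vanishing on
$C_2$. Thus $sz_0=0$ and $sL=0$, while $s'$ is injective on $L$.

Let $M_1=M_2=\C$, $N=\C^5$, with the polarisation $(4,1,23,-8)$. As $m_2=1$ and
$a=2$, the constant $c_1$ is the largest dimension of the kernel of
$h:T_2\to T_1$, for $0\neq h\in A$. So $c_1=1$, and
\[
\mu_1>0,\qquad \mu_2+a\nu c_1=7>0,\qquad \delta=1>0 .
\]

\subsubsection{The two families}
Define $x_{t,\epsilon}$ by taking for $f_1$ the inclusion $L\subset Z$, and
\[
f_2=0,\qquad
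(g_1,g_2)=\begin{pmatrix}
s(z_1+tz_3)&0\\ sz_2&0\\ sz_3&z_0\\ \epsilon sz_3&z_1\\ 0&z_2
\end{pmatrix}.
\]
This is a complex because $sL=0$. An element $h\in H=A$ replaces $f_2$ by
$f_2+hf_1$ and $g_1$ by $g_1-g_2h$. After any such change, $f_1$ is injective on
$L$, the five rows are independent, and each column has three independent entries
(for $g_1$, restrict the first three to $C_2$). So a subcomplex has weight at
most $17-24$ if $(M_1',M_2')=(\C,0)$, at most $23-24$ if $(M_1',M_2')=(0,\C)$,
and at most $0$ in the other two cases. Hence $x_{t,\epsilon}$ is semi-stable.

For $t\neq0$, the element $h=s/t$ fixes $f$. Followed by the addition of
multiples of the first two rows to the last two, it takes $x_{t,0}$ to $x_{t,1}$.

\subsubsection{The limit orbits}
It remains to see that $Gx_{0,0}$ and $Gx_{0,1}$ are distinct, and closed in
$\kw^{ss}$. To a semi-stable complex attach the image $\Lambda$ of $L$ in
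$Z\oplus\Hom(\ke,\kf_2)$ and the span $\Sigma$ of the rows of $g$ in
$T_1\oplus T_2$. By semi-stability they have dimensions $4$ and $5$. The pair
$(\Lambda,\Sigma)$ varies continuously in a product of Grassmannians, and
determines the complex up to $GL(L)\times GL(N)$.

The pair $(L\oplus0,\Sigma_\epsilon)$ of $x_{0,\epsilon}$ is fixed by the scalars
and by $\C s\subset H$. So the pairs coming from $Gx_{0,\epsilon}$ are its
transforms by $h_rd_\kappa$, where $h_r=rs'\in H$ with $r\in\C$, and
$d_\kappa=\mathrm{diag}(\kappa,1)\in\Aut(\kf_1\oplus\kf_2)$ with
$\kappa\in\C^*$. For such a transform $\Lambda$ is the graph of $rs'$ on $L$,
which determines $r$. The row $(0,z_1)$ lies in every $d_\kappa\Sigma_0$ but not
in $\Sigma_1$. So the two orbits are distinct.

Now let a sequence in $Gx_{0,\epsilon}$ converge, in the usual topology, to a
semi-stable complex. We may assume that the parameters $r$ and $\kappa$ converge
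in $\PP_1$. If $r\to\infty$, the limit has $f_1=0$. It then has a subcomplex
$(L,0,M_2,N')$ with $\dim N'\leq\dim T_2=4$, of weight at least $39-32$, which is
impossible. So $r$ has a finite limit, and after applying $h_{-r}$ to each term
we may assume $r=0$.

If $\kappa$ tends to $0$ or $\infty$, the limit $\Sigma$ is fixed by all the
$d_\kappa$. It is therefore the sum of its intersections with $T_1$ and $T_2$.
The limit complex then splits into two subcomplexes, of weights
$\pm(17-8\dim(\Sigma\cap T_1))\neq0$, which is again impossible. So $\kappa$
converges in $\C^*$, and the limit lies in $Gx_{0,\epsilon}$. Being
constructible, this orbit is Zariski closed in $\kw^{ss}$.

\end{document}
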